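# A short proof of Krivine's two consistency theorems, in a single model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krivine used classical realizability to prove that ZF + DC is consistent with each of two unusual configurations of sets of reals. We prove both results at once, in one symmetric extension by a ccc forcing. The proof uses only textbook facts about forcing and symmetric names.

## 1. Introduction

We write $\approx$ for equipotence and $\sqcup$ for disjoint sum. Let $\mathcal B$ be the countable atomless Boolean algebra. The main theorem of Krivine [6] says that if ZF is consistent, then so are ZF + DC + (I) and ZF + DC + (II), where (I) and (II) are the following statements.

**(I)** There is an increasing map $i\mapsto X_i$ from $\mathcal B$ into $\mathcal P(\mathbb R)$ such that:

- (a) $X_0=\{0\}$, and $X_i$ is uncountable for $i\ne0$.
- (b) $X_i\cap X_j=X_{i\wedge j}$.
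- (c) $X_i\times X_i\approx X_i$, and $X_{i\vee j}\approx X_i\times X_j$ whenever $i\wedge j=0$.
- (d) $X_1$ maps onto $\mathbb R$.
- (e) If $A\subseteq\mathcal B$ and $\bigcup_{j\in A}X_j$ maps onto $X_i$, then $i\le j$ for some $j\in A$. In particular, $X_j$ maps onto $X_i$ only if $i\le j$.
- (f) If $i,j\neq0$ and $i\wedge j=0$, then $X_i\sqcup X_j$ does not map onto $X_i\times X_j$.

**(II)** There is $X\subseteq\mathbb R$ such that:

- (a) $X$ is uncountable and does not map onto $\omega_1$. Hence every well-orderable subset of $X$ is countable.
- (b) $X\times X\approx X$.
- (c) $X$ has a total order all of whose proper initial segments are countable.
- (d) $X\times\omega_1$ maps onto $\mathbb R$.
- (e) $\omega_1$ and $X\times\omega_1$ inject into $\mathbb R$.

### Previous proofs

Krivine's proof rests on the realizability models of a non-extensional set theory, developed in [5]. It uses two different realizability algebras. Each is extended by a collapse, and a translation of formulas and programs shows that the extension preserves the required properties.

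Karagila [4] gave a symmetric extension for the Boolean algebra result (his Model II). He reports that the same approach failed for (II), although his Model I contains a set satisfying (IIa) and (IIc). He also records an announcement by Krivine which implies that the realizability model for (II) is equivalent to some symmetric extension; see also [7]. That route still begins with the realizability model. I know of no earlier proof of (II) that avoids realizability.

### What is new

**Theorem.** *Over any ground model of* ZFC + CH *there is a symmetric extension, by a ccc forcing, which satisfies* ZF + DC + (I) + (II). *Hence, if* ZF *is consistent, so is* ZF + DC + (I) + (II).

This gives every clause of both of Krivine's results, and shows that they can hold simultaneously. The realizability machinery is replaced by one poset of finite partial functions and five short lemmas. The extraction of programs from proofs, a separate topic of [6], is not considered here.

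The idea is as follows. DC is usually obtained by allowing countable supports, but (IId) asks that every real be determined by an ordinal and a *single* point of $X$. We therefore use single points as supports, and recover DC by letting each point generically enumerate the points below it. The points are indexed by periodic matrices over the long rational line. The rows give the Boolean algebra, the columns give a pairing function, and the size of the entries gives the order.

Several ingredients have precedents:

- The long rational order, and the use of its homogeneity with the ccc in Lemma 4, come from Karagila's Model I [4].
- Adding generic enumerations to obtain DC goes back to Pincus [8]. Holy and Schilhan [2] give a modern treatment, deriving DC from a covering property. They use an iteration, whereas one step suffices here.
- Lemma 2 is an explicit instance of Blass's principle of small violations of choice [1].
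- The sets $M_i$ below imitate Krivine's sets $\gimel_iE$.

## 2. The construction

Work in a ground model $V$ of ZFC + CH. We identify $\mathbb R$ with $\mathcal P(\omega)$, so that the real $0$ is $\emptyset$. We take $\mathcal B$ to be the algebra of periodic subsets of $\omega$, that is, finite unions of residue classes. It is countable and atomless.

### Matrices

Order $\omega_1\times(\mathbb Q\cap[0,1))$ lexicographically and call its least element $0$. Add a mirror image $-a$ of each $a>0$. The result is the *long rational line* $L$, with its obvious absolute value. It is a dense order of size $\aleph_1$ without endpoints. Its countable subsets are exactly its bounded subsets.

Let $M$ be the set of matrices $z:\omega\times\omega\to L$ that have a *period*, meaning an $m\ge1$ such that
$$z(k+m,l)=z(k,l)=z(k,l+m)\quad\text{for all }k,l.$$
The first index numbers the rows, and $\mathbf 0$ is the zero matrix. Define
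$$\|z\|=\max_{k,l}|z(k,l)|,\qquad w\trianglelefteq z\iff |w(k,l)|\le|z(k,l)|\text{ for all }k,l.$$
A matrix in $M$ is determined by a finite block. So $|M|=\aleph_1$, and $\{z:\|z\|\le a\}$ is countable for every $a\geq 0$.

For $i\in\mathcal B$, let $z{\restriction}i$ be $z$ with all rows outside $i$ replaced by zeros, and put $M_i=\{z\in M:z{\restriction}i=z\}$. Let $z*w$ be obtained by interleaving columns:
$$(z*w)(k,2l)=z(k,l),\qquad (z*w)(k,2l+1)=w(k,l).$$
We have bijections
$$
\begin{aligned}
M_i\times M_i&\to M_i, & (z,w)&\mapsto z*w,\\
M_{i\cup j}&\to M_i\times M_j, & z&\mapsto(z{\restriction}i,\ z{\restriction}j)\qquad(i\cap j=\emptyset).
\end{aligned}\tag{1}
$$

### The group

Let $\Gamma$ be the group generated by the following permutations of $M$.

- **Stretches.** Given an order automorphism $\sigma$ of $L$ with $\sigma(-x)=-\sigma(x)$, apply $\sigma$ to every entry.
- **Flips.** Given $u\in\mathcal B$ and $a>0$, the flip $\varphi_{u,a}$ changes the sign of each entry $z(k,l)$ with $k\in u$ and $|z(k,l)|\ge a$.

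Every element of $\Gamma$ fixes $\mathbf 0$, preserves each $M_i$, commutes with the maps (1), and preserves the relations $w\trianglelefteq z$ and $\|w\|\le\|z\|$. All of this is immediate for the generators.

Let $\Gamma_z$ be the stabilizer of $z$. Since $\Gamma_z\cap\Gamma_w=\Gamma_{z*w}$ and $\pi\Gamma_z\pi^{-1}=\Gamma_{\pi z}$, the subgroups that contain some $\Gamma_z$ form a normal filter.

### The forcing

Let $P$ be the set of finite partial functions $p$ from $M\times\omega$ to $M$ such that
$$p(z,n)\trianglelefteq z\quad\text{for all }(z,n)\in\operatorname{dom}p,$$
ordered by reverse inclusion. Then $|P|=\aleph_1$. Each coordinate has only countably many possible values, so $P$ is ccc by the $\Delta$-system lemma. The group $\Gamma$ acts on $P$ by
$$(\pi p)(\pi z,n)=\pi(p(z,n)),$$
and hence acts on $P$-names.

Call $e\in M$ a *support* of a name if every element of $\Gamma_e$ fixes that name. A name is *hereditarily symmetric* (HS) if it has a support and all names occurring in it are HS. Let $G$ be $P$-generic over $V$, and let
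$$N=\{\tau^G:\tau\text{ is HS}\}.$$
We use two standard facts, valid for any group of automorphisms and any normal filter [3, Lemmas 14.37 and 15.51]:

- (Symmetry lemma.) $p\Vdash\psi(\tau_1,\dots,\tau_n)$ if and only if $\pi p\Vdash\psi(\pi\tau_1,\dots,\pi\tau_n)$.
- $N$ is a transitive model of ZF, and $V\subseteq N\subseteq V[G]$.

By the ccc, the three models have the same $\omega_1$.

For a set $S$ of names, $S^\bullet=\{(\tau,\emptyset):\tau\in S\}$ is the canonical name for the set of their values. Similarly, $(\tau_1,\dots,\tau_n)^\bullet$ is the canonical name for a tuple. These operations commute with $\Gamma$.

For $z\in M$ define
$$\dot r_z=\{(\check n,p): p(z,n)\text{ is defined and }\neq\mathbf 0\},\qquad r_z=\dot r_z^G\subseteq\omega .$$
Then $\pi\dot r_z=\dot r_{\pi z}$, so $\dot r_z$ is HS with support $z$. Also $r_{\mathbf 0}=\emptyset$. Put
$$X=\{r_z:z\in M\},\qquad Y_i=\{r_z:z\in M_i\}.$$

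## 3. What the model contains

**Lemma 1.**

1. *If $z\ne w$, then every condition forces $\dot r_z\ne\dot r_w$.*
2. *If $R\subseteq M^n$ is in $V$ and is $\Gamma$-invariant, then $\{(r_{z_1},\dots,r_{z_n}):(z_1,\dots,z_n)\in R\}$ is in $N$. Also, $X$ and the map $i\mapsto Y_i$ are in $N$.*
3. *For $a\ge 0$, the set $C_a=\{r_z:\|z\|\le a\}$ is in $N$ and is countable there.*

*Proof.* 1. We may assume $z\neq\mathbf 0$. Given $p$, choose $n$ such that neither $(z,n)$ nor $(w,n)$ is in its domain. Extend $p$ by $(z,n)\mapsto z$ and $(w,n)\mapsto\mathbf 0$. The extension forces $\check n\in\dot r_z\setminus\dot r_w$.

2\. The name $\{(\dot r_{z_1},\dots,\dot r_{z_n})^\bullet:(z_1,\dots,z_n)\in R\}^\bullet$ is fixed by $\Gamma$, so it is HS. The same holds for $\dot Y_i=\{\dot r_z:z\in M_i\}^\bullet$, and hence for $\{(\check i,\dot Y_i)^\bullet:i\in\mathcal B\}^\bullet$. Finally, $X=Y_\omega$.

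3\. Let $\dot g_z=\{((\check n,\dot r_w)^\bullet,p):p(z,n)=w\}$. Then $\pi\dot g_z=\dot g_{\pi z}$, so $\dot g_z$ is HS. By genericity, its value is a surjection from $\omega$ onto $\{r_w:w\trianglelefteq z\}$. Take $z$ to be the constant matrix with value $a$. ∎

**Lemma 2.** *In $N$, every nonempty set $Y$ is a surjective image of $X\times\lambda$ for some ordinal $\lambda$. For $Y=\mathbb R^N$ we can take $\lambda=\omega_1$.*

*Proof.* Choose in $V$ a sequence $\langle\tau_\alpha:\alpha<\lambda\rangle$ of HS names whose values include all elements of $Y$. For example, list the names occurring in an HS name for $Y$. Choose in $V$ a support $e_\alpha$ of each $\tau_\alpha$. The set
$$h=\bigl\{\bigl((r_{\pi e_\alpha},\alpha),\ (\pi\tau_\alpha)^G\bigr):\alpha<\lambda,\ \pi\in\Gamma\bigr\}$$
is in $N$, since its canonical name is fixed by $\Gamma$.

This set is a function. Indeed, if $r_{\pi e_\alpha}=r_{\rho e_\alpha}$, then $\rho^{-1}\pi\in\Gamma_{e_\alpha}$ by Lemma 1(1), so $\pi\tau_\alpha=\rho\tau_\alpha$. The domain of $h$ is a subset of $X\times\lambda$, and its range includes $Y$. Restrict $h$ to $h^{-1}[Y]$, and send the rest of $X\times\lambda$ to a fixed element of $Y$.

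For the second claim, we show that $\aleph_1$ HS names suffice to name all reals of $N$. If $\tau$ is HS and $\tau^G\subseteq\omega$, then
$$\tau'=\{(\check n,p):n\in\omega,\ p\Vdash\check n\in\tau\}$$
has the same value as $\tau$, and it is HS by the symmetry lemma. The name $\tau'$ is determined by choosing, for each $n$, a maximal antichain of $\{p:p\Vdash\check n\in\tau\}$. By the ccc and CH, there are at most $\aleph_1^{\aleph_0}=\aleph_1$ such names in $V$. ∎

**Lemma 3.** *$N$ satisfies* DC.

*Proof.* In $N$, let $R$ be a relation on a nonempty set $Y$ such that every element has an $R$-successor. Let $h:X\times\lambda\to Y$ be a surjection in $N$.

Using choice in $V[G]$, take a chain $y_0\mathrel R y_1\mathrel R\cdots$ and write $y_n=h(r_{z_n},\alpha_n)$. Since $\omega_1$ is preserved, some $a\in L$ bounds all the $\|z_n\|$. So the chain lies in $W=h[C_a\times\lambda]$. By Lemma 1(3), $W$ is in $N$ and is well-orderable there.

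The converse of $R$ cannot be well-founded on $W$ in $N$, since its rank function would send the $y_n$ to a strictly decreasing sequence of ordinals. Hence $N$ contains a nonempty $W'\subseteq W$ in which every element has an $R$-successor. Fix a well-order of $W'$ in $N$ and repeatedly take the least successor. This gives an infinite $R$-chain in $N$. ∎

## 4. What the model omits

The first lemma of this section uses only stretches, and the second only flips.

**Lemma 4.** *In $N$, the set $X$ does not map onto $\omega_1$.*

*Proof.* Let $f:X\to\omega_1$ have an HS name $\dot f$ with support $e$. In $V$, put
$$S_z=\{\alpha<\omega_1:\text{some condition forces “}\dot f\text{ is a function and }\dot f(\dot r_z)=\check\alpha\text{”}\}.$$
Each $S_z$ is countable by the ccc. By the symmetry lemma, $S_{\pi z}=S_z$ for all $\pi\in\Gamma_e$.

Put $a=\|e\|$ and fix $b>a$. We claim that each $z$ has an image of norm at most $b$ under $\Gamma_e$. Suppose $c=\|z\|>b$, and pick $d>c$. By Cantor's theorem, the intervals $(a,c)$, $(a,b)$, $(c,d)$ and $(b,d)$ are all isomorphic to $\mathbb Q$. So some order automorphism of $(a,d)$ sends $c$ to $b$. Mirror it on $(-d,-a)$ and extend it by the identity. The resulting stretch $\pi$ fixes $e$, and $\|\pi z\|=b$. This proves the claim.

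The range of $f$ is therefore contained in $\bigcup_{\|z\|\le b}S_z$, which is countable in $V$. ∎

**Lemma 5.** *Let $f\in N$ be a function and let $i\in\mathcal B$. There is $z\in M_i$ such that, for all $j\in\mathcal B$, $w\in M_j$ and $\alpha<\omega_1$,*
$$f(r_w,\alpha)=(r_z,0)\ \Longrightarrow\ i\subseteq j .$$

*Proof.* Let $\dot f$ be an HS name for $f$ with support $e$, and fix $a>\|e\|$. Let $z$ have the constant value $a$ on the rows in $i$, and $0$ on the other rows.

Suppose that $f(r_w,\alpha)=(r_z,0)$ with $w\in M_j$, and that there is $k\in i\setminus j$. Take a condition $p$ such that
$$p\Vdash\text{“}\dot f\text{ is a function and }\dot f(\dot r_w,\check\alpha)=(\dot r_z,\check 0)\text{”}.$$
Let $m$ be a common period of $j$ and of the finitely many matrices occurring in $p$. Let $u$ be the residue class of $k$ modulo $2m$, and let $\pi=\varphi_{u,a}$.

Then $\pi e=e$ because $\|e\|<a$, and $\pi w=w$ because $u\cap j=\emptyset$. On the other hand, $\pi z\ne z$ because $z(k,0)=a$. By the symmetry lemma,
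$$\pi p\Vdash\dot f(\dot r_w,\check\alpha)=(\dot r_{\pi z},\check 0).$$
It suffices to show that $p$ and $\pi p$ are compatible. A common extension would force $\dot r_z=\dot r_{\pi z}$, contradicting Lemma 1(1).

A point common to their domains has the form $(\pi v,n)$, where both $(v,n)$ and $(\pi v,n)$ are in $\operatorname{dom}p$. Thus $v$ and $\pi v$ both have period $m$. They agree in row $k+m$, since $k+m\notin u$, so they also agree in row $k$. By the definition of $\pi$, all entries in row $k$ of $v$ have absolute value less than $a$. Every row of $v$ indexed by $u$ equals row $k$. It follows that $\pi$ fixes every matrix $\trianglelefteq v$, in particular $v$ and $p(v,n)$. Therefore
$$(\pi p)(\pi v,n)=\pi(p(v,n))=p(v,n)=p(\pi v,n).$$
So $p\cup\pi p$ is a condition. ∎

## 5. Proof of the theorem

By Lemma 3, $N$ satisfies ZF + DC. The bijections (1) have $\Gamma$-invariant graphs, so Lemma 1(1) and 1(2) give, in $N$,
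$$Y_i\times Y_i\approx Y_i,\qquad Y_{i\cup j}\approx Y_i\times Y_j\quad(i\cap j=\emptyset),\qquad Y_i\cap Y_j=Y_{i\cap j}.\tag{2}$$
Also $Y_\emptyset=\{\emptyset\}$. For $i\neq\emptyset$, the set $Y_i$ has size $\aleph_1$ in $V[G]$, so it is uncountable in $N$.

**Statement (II).** We use $X=Y_\omega$.

(a) $X$ is uncountable, and Lemma 4 applies.

(b) This is part of (2).

(c) By Lemma 1(2), $N$ contains the total preorder on $X$ given by $r_w\preceq r_z\iff\|w\|\le\|z\|$. Break ties by the lexicographic order of $\mathcal P(\omega)$ to get a total order. A proper initial segment omits some $r_z$, so it is contained in the countable set $C_{\|z\|}$.

(d) This is Lemma 2.

(e) Choose in $V$ a sequence $\langle c_\alpha:\alpha<\omega_1\rangle$ of distinct reals with $c_0=\emptyset$. This sequence is in $N$, and so is the injection $\iota:X\times\omega_1\to\mathbb R$ given by
$$\iota(x,\alpha)=\{2n:n\in x\}\cup\{2n+1:n\in c_\alpha\}.$$

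**Statement (I).** Let $\lambda_i=\omega_1$ if the integer $0$ belongs to $i$, and let $\lambda_i=1=\{0\}$ otherwise. Put
$$X_i=Y_i\times\lambda_i,$$
regarded as a set of reals through $\iota$. The map $i\mapsto X_i$ is increasing and belongs to $N$.

(a) We have $X_\emptyset=\{\iota(\emptyset,0)\}=\{0\}$. For $i\neq\emptyset$, the set $X_i$ is uncountable because $Y_i$ is.

(b), (c) These follow from (2), since $\lambda_i\cap\lambda_j=\lambda_{i\cap j}$ and $\lambda_i\times\lambda_j\approx\lambda_{i\cup j}$ for all $i,j$.

(d) The top element of $\mathcal B$ is $\omega$, and $X_\omega=X\times\omega_1$ maps onto $\mathbb R$ by Lemma 2.

(e) Let $f\in N$ map $\bigcup_{j\in A}X_j$ onto $X_i$, and take $z$ from Lemma 5. Since $(r_z,0)\in X_i$, we have $(r_z,0)=f(r_w,\alpha)$ for some $j\in A$, $w\in M_j$ and $\alpha<\lambda_j$. Hence $i\subseteq j$.

(f) Let $i,j$ be nonempty and disjoint. By (a) and (b), $X_i$ and $X_j$ have exactly one common point. By DC, the infinite set $X_j$ has a countably infinite subset, so removing one point does not change its cardinality. Thus $X_i\sqcup X_j\approx X_i\cup X_j$. Also $X_i\times X_j\approx X_{i\cup j}$ by (c). A surjection from $X_i\sqcup X_j$ onto $X_i\times X_j$ would therefore give $i\cup j\subseteq i$ or $i\cup j\subseteq j$ by (e), which is false.

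Thus $N$ satisfies ZF + DC + (I) + (II). The constructible universe of any model of ZF satisfies ZFC + CH, so the relative consistency statement follows in the usual way. ∎
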